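\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathrsfs}

\DeclareMathOperator{\Scal}{Scal}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\partial}}
\newcommand{\ddb}{i\partial\bar{\partial}}
\newcommand{\Hol}[1]{C^{#1,1/2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Constant scalar curvature on fibred surfaces]{A short construction of constant scalar curvature K\"ahler metrics on fibred surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of a theorem of Fine: a compact complex surface which submerses holomorphically onto a curve, with fibres of genus at least $2$, carries constant scalar curvature K\"ahler metrics in the classes which make the base large. The equation is solved by one application of the contraction mapping principle, in norms for which every constant is independent of the size of the base. Neither higher order approximate solutions nor the existence theory of Chen and Cheng are needed.
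\end{abstract}

\maketitle

\section{Introduction}

This article gives a new proof of Fine's existence theorem for constant scalar curvature K\"ahler (cscK) metrics on fibred surfaces. Throughout, $X$ is a compact connected complex surface, $\pi\colon X\to\Sigma$ is a holomorphic submersion onto a curve, and $V=\ker d\pi$. The fibres are taken to be connected, as can be arranged by replacing $\Sigma$ with an unramified cover.

\begin{theorem}[Fine \cite{fine1}]\label{main}
Suppose that the fibres of $\pi$ have genus at least $2$, and let $b\in H^2(\Sigma,\R)$ be a positive class. Then for every sufficiently large real number $t$ there is a cscK metric in the class
$$
\kappa_t=-c_1(V)+t\,\pi^*b.
$$
\end{theorem}

When $\Sigma$ has genus at least $2$, the choice $b=-c_1(\Sigma)$ gives the classes in Theorem 1.1 of \cite{fine1}. In lower genus $-c_1(\Sigma)$ is not positive, and Fine constructs cscK metrics by a separate argument. The statement above covers both cases. His results in higher dimensions are not considered here.

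\subsection{Earlier proofs}

Two proofs are in the literature. Fine's starts from a metric whose base is scaled by a large factor $r$. The inverse of the linearised operator is shown to be $O(r^3)$, and to pay for this loss the metric is corrected, alternately along the fibres and on the base, until the error is $O(r^{-7})$. The same scheme is used in greater generality in \cite{fine2, dervan-sektnan}.

The second proof is due to Jian, Shi and Song \cite[Theorem 1.2]{jss}. They check a cohomological condition which, by work of Chen \cite{chen} and Song--Weinkove \cite{song-weinkove}, makes the Mabuchi energy proper. They then apply the theorem of Chen and Cheng \cite{chen-cheng} that properness implies existence. The deduction is brief and allows singular fibres, but the whole of the analysis lies in the deep results which it quotes.

The proof given here is a perturbation argument, like Fine's, but there is no loss in $r$ and so the initial metric is never corrected. Beyond uniformisation and one semilinear equation on $\Sigma$, the only elliptic theory used is linear.

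\subsection{Base genus $0$ or $1$}

This case is classical, and the argument is a variant of the one in \cite{fine1}. A holomorphic family of curves of genus at least $2$ over a simply connected base is induced by a holomorphic map to Teichm\"uller space, which is a bounded domain \cite[Chapter 6]{hubbard}. On $\mathbb P^1$ or $\C$ such a map is constant. Hence $X$ is locally a holomorphic product $S\times D$, with $S$ a fixed curve and $D\subset\Sigma$ a disc. Since $S$ has finitely many automorphisms, all of them isometries, its hyperbolic metric defines a closed form on $X$ in the class $-2\pi c_1(V)$. Adding a constant curvature metric on $\Sigma$ gives a locally product cscK metric in $2\pi\kappa_t$, for any $t>0$.

For the rest of the article $\Sigma$ has genus at least $2$.

\subsection{Outline of proof}

Section \ref{approximate} writes down a metric $\omega=\tau+r\beta$ and puts the cscK equation for $\omega+\eta$, where $\eta=\ddb\phi$, in the form $L\eta=N(\eta)$. The linear operator $L$ satisfies
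$$
\int_X\phi\,L\eta\ \geq\ \|\eta\|_{L^2}^2 .
$$
So there is no loss in inverting $L$, provided that $\phi$ is measured by $\|\ddb\phi\|_{L^2}$ and the right-hand side is measured in the dual norm.

The point is that $N(\eta)$ can be estimated in this dual norm, also without loss. It has three terms. One is $\ddb$-exact, and is handled by integrating by parts. One is a multiple of $\tau^2$, whose integrals over the fibres vanish. The last is a multiple of $\eta^2$, and is controlled because the product of two $(1,1)$-forms from the base is zero. These estimates are in Section \ref{global}. They are supplemented by the Schauder estimates of Section \ref{local}, and the fixed point is found in Section \ref{completing}.

Several ingredients are borrowed. The use of the fibrewise hyperbolic metrics and the equation for $\beta$ are Fine's \cite{fine1, fine2}. The normalisation of $\tau$ is that of the coupling form in symplectic geometry \cite{gls}. Writing the scalar curvature relative to a fixed volume form follows \cite{chen, chen-cheng}. Fibrewise means and stretched coordinates are standard in the study of collapsing \cite{tosatti, gtz}, and the combination of $L^2$ and pointwise norms is familiar from Joyce's work \cite{joyce}. What appears to be new is the use of the dual norm for this problem, together with Lemma \ref{three estimates}.

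\section{Scalar curvature on a K\"ahler surface}

The Ricci form of a volume form $\Omega$ with local density $f$ is $\rho(\Omega)=-\ddb\log f$. For a K\"ahler form $\omega$ on $X$ and a real $(1,1)$-form $\eta$, set
$$
\Lambda\eta=\frac{2\,\eta\wedge\omega}{\omega^2},
\qquad
\Scal(\omega)=\Lambda\rho(\omega^2).
$$
A metric on a curve is called hyperbolic if it is minus its own Ricci form.

Write $\Delta=-\frac12(dd^*+d^*d)$. By the K\"ahler identities, $\Delta=\Lambda\ddb$ on functions and $\Delta$ commutes with $\del$ and $\delb$. Integrating the pointwise identity $(\Lambda\eta)^2\omega^2=|\eta|^2\omega^2+2\eta^2$ gives the first of the following formulae, in which $L^2$-norms are taken with respect to $\omega^2$. If $\eta=\ddb\phi$, then
\begin{equation}\label{identities}
\|\eta\|_{L^2}=\|\Delta\phi\|_{L^2},
\qquad
\Delta\eta=\ddb(\Lambda\eta).
\end{equation}

All functions and forms below are real. Pull-backs from $\Sigma$ are omitted from the notation. Integration over the fibres is denoted $\pi_*$; it commutes with $\del$ and $\delb$.

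\section{The approximate solution}\label{approximate}

\subsection{The choice of $\tau$ and $\beta$}

Give each fibre its hyperbolic metric. These metrics have a common area $A$, and they vary smoothly by the implicit function theorem, since $\Delta-1$ is invertible on each fibre. In holomorphic coordinates $(z,w)$, with $w$ pulled back from $\Sigma$, they have the form $e^u\,i\,dz\wedge d\bar z$, where
$$
u_{z\bar z}=e^u.
$$
They define a Hermitian metric on $V$, so $\omega_0=\ddb u$ is a global closed form in the class $-2\pi c_1(V)$. It restricts to the hyperbolic metric on each fibre.

The next lemma is due to Wolpert \cite{wolpert}. The proof is a version of Schumacher's maximum principle argument \cite{schumacher}.

\begin{lemma}\label{semipositive}
$\omega_0^2\geq0$.
\end{lemma}

\begin{proof}
Write $\omega_0^2=2c\,\omega_0\wedge i\,dw\wedge d\bar w$. The function $c$ is independent of the choice of $z$, and
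$$
c=u_{w\bar w}-|u_{w\bar z}|^2/u_{z\bar z}.
$$
Centre the coordinates at a point $p$ where the restriction of $c$ to a given fibre is least. Substituting $z+a_1w+a_2zw$ for $z$ adds $a_1u_{z\bar z}(p)$ to $u_{w\bar z}(p)$, and adds $a_1u_z(p)+a_2$ to $u_w(p)$. So it may be assumed that $u_{w\bar z}(p)=u_w(p)=0$. Then $u_{w\bar w}\geq c\geq c(p)$ along the fibre, with equality at $p$. Hence, at $p$,
$$
0\leq u_{w\bar wz\bar z}=(e^u)_{w\bar w}=e^uc .\qedhere
$$
\end{proof}

Set $\alpha=\pi_*(\omega_0^2)/2A\geq0$ and $\tau=\omega_0-\alpha$. Since $\tau^2=\omega_0^2-2\omega_0\wedge\alpha$,
\begin{equation}\label{coupling}
\pi_*(\tau^2)=0.
\end{equation}

\begin{lemma}\label{base}
There is a K\"ahler form $\beta$ on $\Sigma$ such that the volume form $\Omega=2\tau\wedge\beta$ satisfies $\rho(\Omega)=-\tau-\beta$.
\end{lemma}

\begin{proof}
For any $\beta$, $\rho(\Omega)=-\omega_0+\rho(\beta)$. So the equation to be solved is $\rho(\beta)=\alpha-\beta$. The class $[\alpha]-2\pi c_1(\Sigma)$ is positive. Choose a K\"ahler form $\beta_0$ in it, and write $\rho(\beta_0)+\beta_0-\alpha=\ddb f$. The equation
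$$
\beta_0+\ddb v=e^{v+f}\beta_0
$$
has the constant subsolution $-\max f$ and the constant supersolution $-\min f$, and so has a smooth solution between them \cite{kazdan-warner}. Then $\beta=e^{v+f}\beta_0$ satisfies $\rho(\beta)=\alpha-\beta_0-\ddb v=\alpha-\beta$.
\end{proof}

For large $r$, define a K\"ahler form $\omega$ and a function $h$ by
\begin{equation}\label{omega}
\omega=\tau+r\beta,
\qquad
\omega^2=r\Omega+\tau^2=e^h\,r\Omega .
\end{equation}
Then $[\omega]=2\pi\kappa_t$, where $2\pi t\int_\Sigma b=r\int_\Sigma\beta-\int_\Sigma\alpha$. It therefore suffices to find a cscK metric in $[\omega]$ for all large $r$. From here on $\Lambda$, $\Delta$ and all norms refer to $\omega$, the parameter $r$ is large, and $C$ denotes a constant independent of $r$.

\subsection{The equation}

Put $s=1+r^{-1}$ and
$$
\chi=s\omega-\tau-\beta=r^{-1}\omega+(r-1)\beta .
$$
The form $\chi$ is closed and positive. For $\eta=\ddb\phi$ with $\omega+\eta>0$, define
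\begin{align*}
L\eta&=(\Delta\Lambda\eta)\,\omega^2-2\chi\wedge\eta,\\
Q(\eta)&=\log\left(1+\Lambda\eta+\eta^2/\omega^2\right)(\omega+\eta)-(\Lambda\eta)\,\omega,\\
N(\eta)&=s\eta^2-(2-s)\tau^2-2\ddb\big(h(\omega+\eta)+Q(\eta)\big).
\end{align*}

\begin{lemma}\label{equation}
$\Scal(\omega+\eta)=-s$ if and only if $L\eta=N(\eta)$.
\end{lemma}

\begin{proof}
Write $(\omega+\eta)^2=e^F\,r\Omega$. By Lemma \ref{base}, the Ricci form of $\omega+\eta$ is $-\tau-\beta-\ddb F$. So $\Scal(\omega+\eta)=-s$ means that
\begin{equation}\label{csck}
2(\tau+\beta+\ddb F)\wedge(\omega+\eta)-s(\omega+\eta)^2=0 .
\end{equation}
Now $2(\tau+\beta)\wedge\omega=2\tau^2+(r+1)\Omega$ and $s\omega^2=s\tau^2+(r+1)\Omega$. As $\omega+\eta$ is closed, the left-hand side of (\ref{csck}) equals
$$
(2-s)\tau^2-2\chi\wedge\eta-s\eta^2+2\ddb\big(F(\omega+\eta)\big).
$$
Since $F=h+\log(1+\Lambda\eta+\eta^2/\omega^2)$,
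$$
F(\omega+\eta)=(\Lambda\eta)\,\omega+h(\omega+\eta)+Q(\eta),
$$
and the expression above is $L\eta-N(\eta)$.
\end{proof}

\section{Local analysis}\label{local}

Fix finitely many charts $(z,w)$ as in Section \ref{approximate}, each defined near the closed ball of radius $3$, whose unit balls cover $X$. About each point $(z_0,w_0)$ of one of these unit balls use the \emph{stretched coordinates}
$$
x=z-z_0,\qquad y=\sqrt r\,(w-w_0),
$$
on the ball of radius $2$. In them a fixed smooth form has all its derivatives bounded independently of $r$, and each $dw$ or $d\bar w$ contributes a factor $r^{-1/2}$. In particular $r\beta$, $\omega$ and $\chi$ are bounded with all derivatives, and
$$
\omega=e^u\,i\,dx\wedge d\bar x+\beta_{w\bar w}\,i\,dy\wedge d\bar y+O(r^{-1/2})
$$
is uniformly positive. The transition maps between stretched charts also have bounded derivatives, because the new $w$ is a function of the old $w$ alone.

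Define the $\Hol{k}$-norm of a form to be the supremum, over all stretched charts, of the H\"older norms of its coefficients on the unit ball. The following estimates then hold for functions and forms $\gamma$, with constants independent of $r$:
\begin{align}
\|\gamma\|_{\Hol2}&\leq C\big(\|\Delta\gamma\|_{\Hol0}+\|\gamma\|_{\Hol0}\big),\label{schauder}\\
\|\gamma\|_{\Hol0}&\leq\varepsilon\|\gamma\|_{\Hol2}+C_\varepsilon\|\gamma\|_{L^2}
\qquad(\varepsilon>0).\label{interpolation}
\end{align}
The first is the interior Schauder estimate \cite[Chapter 6]{gilbarg-trudinger} in each chart; $\Delta$ has scalar principal part, and its lower order terms are absorbed by interpolation. The second holds on the unit ball because the inclusion $\Hol2\subset\Hol0$ is compact there.

\begin{definition}
For a function or $(1,1)$-form $\gamma$, and for a $4$-form $\mu$ with integral zero, set
\begin{align*}
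\|\gamma\|&=\|\gamma\|_{\Hol2}+\|\gamma\|_{L^2},\\
\|\mu\|_*&=\|\mu\|_{\Hol0}+\sup\Big\{\int_X\psi\mu\ :\ \psi\in C^2(X),\ \|\ddb\psi\|_{L^2}\leq1\Big\}.
\end{align*}
Let $\mathscr E=\{\ddb\phi:\phi\in\Hol4\}$, with the norm $\|\cdot\|$. Let $\mathscr T$ be the space of $\Hol0$ $4$-forms with integral zero, with the norm $\|\cdot\|_*$.
\end{definition}

For each fixed $r$ these norms are equivalent to the usual H\"older norms on $\Hol4/\R$ and on $\mathscr T$, by the Schauder estimate and the Poincar\'e inequality. So $\mathscr E$ and $\mathscr T$ are Banach spaces.

\begin{lemma}\label{pointwise terms}
\begin{enumerate}
\item $\|h\|+\|\tau^2/\omega^2\|\leq Cr^{-1/2}$.
\item There is $\delta>0$, independent of $r$, such that whenever $\|\eta\|,\|\eta'\|\leq\delta$, the form $\omega+\eta$ is positive and
$$
\|Q(\eta)-Q(\eta')\|\leq C\big(\|\eta\|+\|\eta'\|\big)\|\eta-\eta'\|.
$$
\end{enumerate}
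\end{lemma}

\begin{proof}
By (\ref{omega}), $h=\log(1+r^{-1}\tau^2/\Omega)$ and $\tau^2/\omega^2=1-e^{-h}$. The function $\tau^2/\Omega$ is fixed, so both are $O(r^{-1})$ in $\Hol2$. The volume of $X$ is $O(r)$, so both are $O(r^{-1/2})$ in $L^2$.

For the second part, expand the logarithm. This expresses $Q(\eta)$ as a convergent power series in $\eta$ with no constant or linear term. Now apply to each term the product estimate
\begin{equation}\label{product}
\|\gamma\cdot\gamma'\|\leq C\|\gamma\|_{\Hol2}\|\gamma'\|,
\end{equation}
where the dot is multiplication by a function or $\gamma\wedge\gamma'/\omega^2$.
\end{proof}

\section{Global analysis}\label{global}

\subsection{The inverse of $L$}

\begin{theorem}\label{inverse}
$L\colon\mathscr E\to\mathscr T$ is an isomorphism, and $\|\eta\|\leq C\|L\eta\|_*$.
\end{theorem}

\begin{proof}
Let $\eta=\ddb\phi$. Integrating by parts, and using (\ref{identities}) and $\chi>0$,
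$$
\int_X\phi\,L\eta=\int_X(\Delta\phi)^2\omega^2+2\int_Xi\del\phi\wedge\delb\phi\wedge\chi\ \geq\ \|\eta\|_{L^2}^2 .
$$
Hence $\|\eta\|_{L^2}\leq\|L\eta\|_*$. Next, apply (\ref{schauder}) to $\eta$, for which $\Delta\eta=\ddb\Lambda\eta$, and then to $\Lambda\eta$, for which $\Delta\Lambda\eta=(L\eta+2\chi\wedge\eta)/\omega^2$. This gives
$$
\|\eta\|_{\Hol2}\leq C\big(\|\Lambda\eta\|_{\Hol2}+\|\eta\|_{\Hol0}\big)
\leq C\big(\|L\eta\|_{\Hol0}+\|\eta\|_{\Hol0}\big).
$$
By (\ref{interpolation}) the last term can be replaced with $\|\eta\|_{L^2}$, and the estimate follows.

Finally, $\phi\mapsto L(\ddb\phi)/\omega^2$ is elliptic, with leading term $\Delta^2$, and is formally self-adjoint because $\chi$ is closed. Its kernel is the constants, by the estimate. So it maps $\Hol4$ onto the $\Hol0$ functions with integral zero.
\end{proof}

\subsection{Fibrewise means}

Let $\psi_\Sigma=A^{-1}\pi_*(\psi\omega)$ denote the mean of a function $\psi$ over the fibres, regarded again as a function on $X$.

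\begin{lemma}\label{means}
For all $\psi\in C^2(X)$,
$$
\|\psi-\psi_\Sigma\|_{L^2}+\|\ddb\psi_\Sigma\|_{L^2}\leq C\|\ddb\psi\|_{L^2}.
$$
\end{lemma}

\begin{proof}
Since $h$ is bounded, the norms may be computed with the volume form $r\Omega=\tau\wedge2r\beta$. That is, one integrates first over the hyperbolic fibres and then over $\Sigma$.

The fibres $S$ form a compact smooth family, so the first nonzero eigenvalues of their Laplacians $\Delta_S$ have a positive lower bound. Moreover $|\Delta_S\psi|\leq|\ddb\psi|$, because $\omega$ restricts to the metric of $S$. Hence
$$
\int_S(\psi-\psi_\Sigma)^2\tau\leq C\int_S(\Delta_S\psi)^2\tau\leq C\int_S|\ddb\psi|^2\tau,
$$
and integrating over $\Sigma$ bounds the first term.

For the second, as $\omega$ is closed,
$$
\ddb\psi_\Sigma=\frac1A\,\pi_*(\ddb\psi\wedge\omega)
=\frac1{2A}\,\pi_*\big(e^h\Delta\psi\;r\Omega\big)
=(e^h\Delta\psi)_\Sigma\;r\beta .
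$$
The form $r\beta$ is bounded, and taking fibrewise means does not increase the $L^2(r\Omega)$-norm.
\end{proof}

The next lemma deals with the three terms of $N$.

\begin{lemma}\label{three estimates}
Let $\gamma$ be a $(1,1)$-form of class $\Hol2$ and let $\eta,\eta'\in\mathscr E$. Then $\ddb\gamma$, $\tau^2$ and $\eta\wedge\eta'$ lie in $\mathscr T$, and
$$
\|\ddb\gamma\|_*\leq C\|\gamma\|,
\qquad
\|\tau^2\|_*\leq Cr^{-1/2},
\qquad
\|\eta\wedge\eta'\|_*\leq C\|\eta\|\,\|\eta'\|.
$$
\end{lemma}

\begin{proof}
The three forms have integral zero, by Stokes' theorem and (\ref{coupling}). The bounds on their H\"older norms are immediate, using Lemma \ref{pointwise terms} for $\tau^2$. It remains to integrate them against a function $\psi$ with $\|\ddb\psi\|_{L^2}\leq1$. First,
$$
\int_X\psi\,\ddb\gamma=\int_X\gamma\wedge\ddb\psi\leq C\|\gamma\|_{L^2}.
$$
Second, by (\ref{coupling}) and Lemmas \ref{means} and \ref{pointwise terms},
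$$
\int_X\psi\,\tau^2=\int_X(\psi-\psi_\Sigma)\,\tau^2\leq C\|\tau^2/\omega^2\|_{L^2}\leq Cr^{-1/2}.
$$

Third, write $\eta=\ddb\phi$ and $\eta'=\ddb\phi'$. The trilinear form
$$
T(\psi,\phi,\phi')=\int_X\psi\,\ddb\phi\wedge\ddb\phi'
$$
is symmetric, by Stokes' theorem. Since $\Sigma$ is a curve, $\ddb\psi_\Sigma\wedge\ddb\phi_\Sigma=0$, and so $T(\psi_\Sigma,\phi_\Sigma,\phi')=0$. Hence
\begin{align*}
\int_X\psi\,\eta\wedge\eta'
&=T(\psi-\psi_\Sigma,\phi,\phi')+T(\phi-\phi_\Sigma,\psi_\Sigma,\phi')\\
&\leq C\big(\|\psi-\psi_\Sigma\|_{L^2}\|\eta\|_{L^2}+\|\phi-\phi_\Sigma\|_{L^2}\|\ddb\psi_\Sigma\|_{L^2}\big)\sup|\eta'| .
\end{align*}
By Lemma \ref{means}, applied to both $\psi$ and $\phi$, this is at most $C\|\eta\|_{L^2}\sup|\eta'|$.
\end{proof}

\section{Completing the proof}\label{completing}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{inverse} and Lemma \ref{three estimates}, $\Phi=L^{-1}N$ maps the ball $\|\eta\|\leq\delta$ in $\mathscr E$ into $\mathscr E$. Notice that $N(0)=-(2-s)\tau^2-2\ddb(h\omega)$ and
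$$
N(\eta)-N(\eta')=s(\eta+\eta')\wedge(\eta-\eta')-2\ddb\big(h(\eta-\eta')+Q(\eta)-Q(\eta')\big).
$$
So the same two results, with Lemma \ref{pointwise terms} and (\ref{product}), give a constant $K$, independent of $r$, such that on this ball
\begin{align*}
\|\Phi(0)\|&\leq Kr^{-1/2},\\
\|\Phi(\eta)-\Phi(\eta')\|&\leq K\big(r^{-1/2}+\|\eta\|+\|\eta'\|\big)\|\eta-\eta'\| .
\end{align*}
For all large $r$, then, $\Phi$ has Lipschitz constant at most $1/2$ on the closed ball of radius $2Kr^{-1/2}$, and maps that ball to itself. Let $\eta=\ddb\phi$ be the fixed point. The form $\omega+\eta$ is positive, and by Lemma \ref{equation} it has scalar curvature $-s$.

To see that it is smooth, suppose that $\eta\in\Hol k$ for some $k\geq2$. Let $\Lambda'$ and $\Delta'$ be the trace and Laplacian of $\omega+\eta$. Equation (\ref{csck}) reads $\Delta'F=s-\Lambda'(\tau+\beta)$, so $F\in\Hol{k+2}$ by Schauder theory. Differentiating $(\omega+\ddb\phi)^2=e^F\,r\Omega$ along a coordinate vector field $D$ shows that $\Delta'(D\phi)\in\Hol k$. Hence $D\phi\in\Hol{k+2}$ and $\eta\in\Hol{k+1}$. By induction $\eta$ is smooth, and $(\omega+\eta)/2\pi$ is a cscK metric in $\kappa_t$.
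\end{proof}

\end{document}
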